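\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Haj\'{o}s' conjecture on $K_5$-subdivisions\\ for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Haj\'{o}s, every graph that is not 4-colorable contains a subdivision of $K_5$. K\"{u}hn and Osthus verified this for graphs of girth at least 27. We prove it for all triangle-free graphs. In particular, a minimum counterexample to the conjecture must contain a triangle.
\end{abstract}

\section{Introduction}

Haj\'{o}s conjectured that graphs with no $K_{k+1}$-subdivision are $k$-colorable (see \cite{Th05} for the history). This is true for $k\le 3$ \cite{Di52}, false for $k\ge 6$ \cite{Ca79}, and open for $k=4,5$. We study the case $k=4$, which would extend the Four Color Theorem.

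A counterexample for $k=4$ with as few vertices as possible is called a {\it Haj\'{o}s graph}. Such a graph is 4-connected \cite{YZ06}, and by the theorem of He, Wang, and Yu \cite{HWY20} it is not 5-connected. Sun and Yu \cite{SY16} showed that each of its 4-cuts leaves exactly two components. Xie, Xie, Yu, and Yuan found wheels in the planar sides of its small cuts \cite{XXYY19}, and used them to show that a planar side of a 4-cut has at most five vertices \cite{XXYY20}. Recently, Gir\~{a}o et al.\ \cite{GIM26} proved that every graph that is not 4-colorable contains a subdivision either of $K_5$ or of the graph obtained from $K_5$ by splitting a vertex into two adjacent vertices of degree 3.

The program in \cite{XXYY19,XXYY20} is aimed at graphs containing $K_4$ minus an edge. Sparse graphs pose a different problem. They offer no small dense subgraph from which to start, they may have too few edges for Mader's theorem \cite{Ma98} that $3n-5$ edges force a $K_5$-subdivision, and their vertices of degree 4 prevent the use of \cite{HWY20}. K\"{u}hn and Osthus proved Haj\'{o}s' conjecture for graphs of girth at least 186 \cite{KO02}, and then of girth at least 27 \cite{KO06}. For $K_5$, we show that it is enough to exclude triangles.

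\begin{theo}\label{main}
Every triangle-free graph containing no $K_5$-subdivision is 4-colorable.
\end{theo}

The proof uses neither the Four Color Theorem nor \cite{HWY20,Ma98}. We first use colorings to grow a tree $M$ whose neighborhood contains a subgraph of minimum degree essentially 3. In that subgraph we find a nonseparating $K_4$-subdivision. Joining its branch vertices through $M$ gives $K_5$, possibly with one vertex split, as in \cite{GIM26}. The main work is to remove this split. If this cannot be done, we find a 4-cycle of vertices of degree 4, which a critical graph cannot contain.

Several ingredients have earlier sources. Growing a maximal connected set and examining its neighborhood is Mader's method \cite{Ma67}, and contracting an independent set of neighbors of a vertex goes back to Dirac \cite{Di60}. We obtain a nonseparating subgraph by maximizing a component of its complement, following Tutte \cite{Tu63}; see Kriesell \cite{Kr11} for nonseparating $K_4$-subdivisions. Comparing colorings across small cuts is the approach of \cite{YZ06}.

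Section 2 deals with cuts of size at most 3, Section 3 constructs $M$, and Section 4 finds the $K_4$-subdivision. In Section 5 we show that its branch vertices have degree 4, and in Section 6 we complete the proof.

We often identify a vertex set with the subgraph it induces. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$. A path is {\it through} $D$ if its internal vertices lie in $D$. We write $P[x,y]$ for the path between $x$ and $y$ in a path or tree $P$. For $v\notin Z$, a {\it $k$-fan} from $v$ to $Z$ consists of $k$ paths from $v$ to $Z$, disjoint except for $v$, with no internal vertex in $Z$. The {\it branch set} of a $K_4$-subdivision is its set of vertices of degree 3. Together with a 4-fan to its branch set that is otherwise disjoint from it, a $K_4$-subdivision forms a $K_5$-subdivision. The following are branch sets of $K_4$-subdivisions: in a subdivided $K_{3,3}$, any two vertices from each side; in a subdivided prism, one triangle and any vertex of the other; in a wheel, the center and any three of its neighbors.

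\section{Small cuts}

We need the following form of Menger's theorem \cite{Pe68}.

\begin{lem}[Perfect]\label{perfect}
Suppose there is a 4-fan from $v$ to $Z$. Then, for every $k$-fan from $v$ to $Z$ with $k\le 4$, there is a 4-fan from $v$ to $Z$ whose ends include the ends of the $k$-fan.
\end{lem}

Dirac \cite{Di52} showed that a graph with at least two vertices and no $K_4$-subdivision has two vertices of degree at most 2. This has the following consequence.

\begin{lem}\label{sp}
Let $J$ be a triangle-free graph with minimum degree at least 2 and no $K_4$-subdivision, and let $r\in V(J)$. Then there are two vertices of degree 2, different from $r$, that are adjacent or have the same neighbors. In particular, $J$ has at least three vertices of degree 2.
\end{lem}

\begin{proof}
Otherwise, suppressing all vertices of degree 2 other than $r$ gives a simple graph with at least two vertices in which only $r$ can have degree less than 3. For the last assertion, choose $r$ of degree 2.
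\end{proof}

From now on, we assume that Theorem~\ref{main} is false, and we let $G$ be a counterexample whose proper subgraphs are all 4-colorable. Then $G$ is 2-connected, has minimum degree at least 4, and has no cut consisting of two adjacent vertices. Since a 4-cycle can be colored from any lists of size 2,
\begin{equation}\label{gallai}\tag{$*$}
\text{every 4-cycle in $G$ has a vertex of degree at least 5.}
\end{equation}
We cannot assume that $G$ is 4-connected, because the reductions in \cite{YZ06} may create triangles. Instead we work in an end piece of $G$.

If $G$ is 3-connected, let $H=G$. Otherwise, choose a 2-cut $\{x_1,x_2\}$ and a component $A_0$ of $G-\{x_1,x_2\}$ with $|A_0|$ minimum, and let $H$ be obtained from $G[A_0\cup\{x_1,x_2\}]$ by adding the edge $e=x_1x_2$. In both cases $H$ is 3-connected and $G$ contains a subdivision of $H$. So $H$ has no $K_5$-subdivision. Vertices of $H$ not incident with $e$ have the same neighbors in $H$ as in $G$.

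We partition $V(H)$ into sets $A,S,\Omega$. If $H$ is 4-connected, let $S$ consist of the ends of $e$ (or of any one vertex, if $H=G$), let $A=V(H)\setminus S$, and let $\Omega=\emptyset$. Otherwise, let $A$ be a smallest nonempty set containing no end of $e$ such that $|N_H(A)|\le 3$ and $A\cup N_H(A)\neq V(H)$. Let $S=N_H(A)$, so that $|S|=3$, and let $\Omega=V(H)\setminus(A\cup S)$.

The vertices of $S$ are called {\it terminals}. A vertex is {\it strong} if it lies in $A\cup S$ and has degree at least 4 in $H$. The other vertices of $H$ are {\it weak}. Every vertex of $A$ is strong, and there are no weak vertices if $\Omega=\emptyset$. When $\Omega\ne\emptyset$, a terminal is {\it forked} if $H-A$ has a 2-fan from it to the other two terminals. It is {\it loose} if it is not incident with $e$ and has exactly one neighbor in $H-A$, and hence in $G-A$.

\begin{lem}\label{terminals}
Suppose $\Omega\neq\emptyset$.
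\begin{itemize}
\item[(i)] Each terminal has at least two neighbors in $A$ and a neighbor in each component of $\Omega$.
\item[(ii)] Forked and loose terminals are strong, and at most one terminal is neither forked nor loose. A weak terminal, denoted by $s^*$ if it exists, has exactly two neighbors in $A$, and its third edge is $e$, which joins it to $\Omega$.
\item[(iii)] If $r\in A\cup S$ is weak or has a weak neighbor, then every weak vertex is joined to $r$ by a path whose vertices other than $r$ are weak.
\end{itemize}
\end{lem}

\begin{proof}
Since $|A|\ge 2$, (i) follows from the minimality of $A$ and the 3-connectedness of $H$.

Suppose a terminal $s$ is not forked. Then some vertex $z\ne s$ meets all paths in $H-A$ from $s$ to $S\setminus\{s\}$, and $z\in\Omega$ by (i). As $H$ is 3-connected, $z$ is the only neighbor of $s$ in $H-A$. So $s$ is loose unless $sz=e$. Only ends of $e$ can have degree 3 in $H$, and (ii) follows.

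If $s^*$ exists, then the set of weak vertices is connected by (i). Otherwise, the vertex $r$ in (iii) is a terminal. In both cases (iii) holds.
\end{proof}

\begin{lem}\label{fan}
If $v$ is strong, $Z\subseteq V(H-v)$, and $|Z\cap A|\ge 4$, then $H$ has a 4-fan from $v$ to $Z$.
\end{lem}

\begin{proof}
We may assume $\Omega\neq\emptyset$. Suppose a set $U$ with $|U|\le 3$ and $v\notin U$ separates $v$ from $Z$. Let $K$ be the component of $H-U$ containing $v$, and let $L=V(H)\setminus(K\cup U)$. Then $A\cap L$ is nonempty. It is a proper subset of $A$, since $v$ lies in $A$ or has a neighbor in $A$. By the minimality of $A$,
\[
|S\cap L|+|S\cap U|+|A\cap U|\ge 4 .
\]
Hence $|S\cap K|+|S\cap U|+|\Omega\cap U|\le 2$, and so $\Omega\cap K=\emptyset$.

If $A\cap K\neq\emptyset$, then the same holds with $K$ and $L$ interchanged. In that case $\Omega\subseteq U$, and adding the two inequalities gives $8\le 3+|S\cap U|+2|A\cap U|\le 7$, which is absurd. So $K\subseteq S$. By Lemma~\ref{terminals}(i), $U$ consists of two neighbors of $v$ in $A$ and one in $\Omega$. The displayed inequality gives $|S\cap L|\ge 2$. Thus $K=\{v\}$ and $v$ has degree 3, a contradiction.
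\end{proof}

\section{Neighborhoods of trees}

A {\it configuration} consists of a tree $M$ in $H$, sets $Y\subseteq F\subseteq (A\cup S)\setminus V(M)$, and, for each $y\in Y$, an edge of $H$ from $y$ to $M$, called the {\it link} of $y$. It may have a distinguished vertex $\rho\in Y$. If so, it may also have one {\it extra edge} $\rho h$ with $h\in Y$, represented by a path in $H$ from $\rho$ to $h$ through $\Omega\setminus V(M)$. Let $F^*$ be $G[F]$ together with the extra edge, if there is one. Let $Y^-=Y\setminus\{\rho\}$, where $Y^-=Y$ if there is no $\rho$. We require the following.
\begin{itemize}
\item[(C1)] $F^*$ has no 4-coloring in which color 4 is absent from $Y$.
\item[(C2)] Each vertex of $F\setminus Y$ lies in $A$ and has all its neighbors in $F$.
\item[(C3)] In the tree formed by $M$ and the links, the smallest subtree containing $Y^-$ has no weak vertex of degree at least 3. If $s^*\in Y^-$, then its link goes to $A$.
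\item[(C4)] $M$ contains a terminal. If $\Omega=\emptyset$, then $Y^-\cap S=\emptyset$. If $\Omega\neq\emptyset$, then $\rho$ (if present) is weak or has a weak neighbor.
\end{itemize}

Call $y\in Y^-$ {\it absorbable} if, in $F^*$, either $y$ has at most two neighbors in $Y$, or some other vertex $y'\in Y$ is adjacent to all neighbors of $y$ in $Y$. To {\it absorb} $y$, let $I$ be its set of neighbors in $F\setminus Y$, and add to $M$ the link of $y$ and the edges from $y$ to $I$. Remove $I\cup\{y\}$ from $F$ and $y$ from $Y$. Finally, add to $Y$ every remaining vertex of $F\setminus Y$ that has a neighbor in $I$, with a link to $I$.

This gives a configuration. Indeed, $I$ is independent because $G$ is triangle-free. So a coloring violating the new (C1) extends to one violating the old (C1): give color 4 to $I$, and give $y$ either the color of $y'$ or a color in $\{1,2,3\}$ missing from its at most two neighbors in $Y$. For (C3), all new edges are attached through the link of $y$, the vertices of $I$ are strong, and if $y=s^*$ then $|I|\le 1$. Conditions (C2) and (C4) are clear.

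\begin{lem}\label{start}
There is a configuration.
\end{lem}

\begin{proof}
Let $\varphi$ be a 4-coloring of $G-A$. No 4-coloring of $G[A\cup S]$ induces the same partition of $S$ as a 4-coloring of $G-A$, and this remains true if the edges inside $S$ are ignored.

In each case we specify $M$, put $F=(A\cup S)\setminus V(M)$, and let $Y$ consist of the terminals in $F$ and the vertices of $F\cap A$ with a neighbor in $M$. The link of a terminal in $F$ is the edge lost when that terminal is deleted in the construction of $M$. The other links are arbitrary. Except in Subcase 4.1, (C1) follows by giving color 4 to the terminals in $M$. Conditions (C2)--(C4) can be read off from the constructions.

\medskip
{\it Case} 1. $\Omega=\emptyset$.

If $\varphi$ is constant on $S$, let $M=H[S]$. Otherwise, let $\rho$ be an end of $e$, and let $M=H[S]-\rho$.

\medskip
{\it Case} 2. $\Omega\ne\emptyset$ and no terminal is forked.

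Then two terminals are loose. Let $\rho$ be the third. Recolor the first two with a common color different from $\varphi(\rho)$ and from the colors of their two neighbors in $G-A$. Take a tree in $H-A$ whose leaves are the terminals, and obtain $M$ by deleting $\rho$.

\medskip
{\it Case} 3. Some terminal $f$ is forked, and another terminal is loose or has color $\varphi(f)$.

If a loose terminal can be recolored with $\varphi(f)$, do so. Now either another terminal has color $\varphi(f)$, or a loose terminal can be given each of the three colors other than $\varphi(f)$. In the latter case, both partitions of $S$ in which $f$ forms a class by itself come from colorings of $G-A$. Obtain $M$ from the 2-fan at $f$ by deleting those ends whose color is not $\varphi(f)$. If $s^*\in V(M)$, let $\rho$ be a neighbor of $s^*$ in $A$. If $s^*\in F$, let $\rho=s^*$.

\medskip
{\it Case} 4. None of the above.

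Then no terminal is loose, $S=\{f,g,h\}$ with $f$ and $g$ forked, and $\varphi$ gives the terminals distinct colors.

\smallskip
{\it Subcase} 4.1. $g$ and $h$ have no common neighbor in $A$.

If $h=s^*$, let $\rho$ be one of its two neighbors in $A$. Let $I$ be the set of neighbors of $h$ in $A$ other than $\rho$. Obtain $M$ from the 2-fan at $g$ by deleting $f$ and adding the edges from $h$ to $I$. To verify (C1), give color 4 to the independent set $I\cup\{g\}$, and give $h$ a color in $\{1,2,3\}$ different from those of $f$ and $\rho$.

\smallskip
{\it Subcase} 4.2. $g$ and $h$ have a common neighbor $y\in A$.

Take the 2-fan at $f$. Obtain $M$ from its path to $g$ by deleting $f$, and let $\rho=f$. Add the extra edge $\rho h$, represented by the other path of the fan, unless $fh\in E(G)$. All requirements hold, except that $h$ has no link. The neighbors of $y$ in $Y$ lie in $\{f,h\}$, since $G$ is triangle-free. So we may absorb $y$, and then use $hy$ as the link of $h$.
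\end{proof}

Fix a configuration with $|F|$ minimum.

\begin{lem}\label{reduced}
\begin{itemize}
\item[(i)] $F^*$ is connected and $Y^-\neq\emptyset$.
\item[(ii)] No vertex is absorbable, and every vertex of $Y^-$ is strong.
\item[(iii)] Every 4-cycle in $F^*[Y^-]$ has a vertex of degree at least 4 in $F^*$.
\end{itemize}
\end{lem}

\begin{proof}
If $F^*$ is disconnected, we can restrict the configuration to a component satisfying (C1). If $Y^-=\emptyset$, then $F^*$ is a proper subgraph of $G$, and permuting the colors in a 4-coloring of it violates (C1). So (i) holds.

By minimality no vertex is absorbable. If $s^*\in Y^-$, then $s^*$ has at most two neighbors in $F^*$ by (C3), and so it is absorbable. This proves (ii).

If a 4-cycle violates (iii), then by (ii) each of its vertices has exactly one further neighbor in $F^*$, and this neighbor lies in $Y$. Every coloring of the rest of $F^*$ extends to the cycle using colors $1,2,3$. So the cycle can be deleted from $F$ and $Y$, a contradiction.
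\end{proof}

\section{Nonseparating subdivisions and wheels}

Let $r=\rho$ if $\rho$ is present. Otherwise, let $r$ be a vertex of $F$, chosen with a weak neighbor if possible. We choose a component $W$ of $F^*[Y]$ and a vertex $o\in V(W)$ as follows. If $F^*[Y]$ is connected and contains $r$, let $W=F^*[Y]$ and $o=r$. Otherwise, choose $W$ not containing $r$ so that $r$ and all other components of $F^*[Y]$ lie in one component $U_0$ of $F^*-W$, and let $o$ be a vertex of $W$ with a neighbor in $U_0$. (To find $W$, contract each component of $F^*[Y]$ and take one farthest from $r$.)

In both cases $\emptyset\ne V(W-o)\subseteq Y^-$. So $W-o$ is triangle-free and its vertices have degree at least 3 in $W$. Whenever we use the extra edge to build a subdivision in $H$, we replace it with the path representing it.

\begin{lem}\label{frame}
There is a connected set $O\subseteq V(W)$ containing $o$ such that $X:=W-O$ is either a $K_4$-subdivision, or a wheel with at least four spokes in which the spokes are edges and each rim edge is subdivided.
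\end{lem}

\begin{proof}
The vertices of degree 2 in $W-o$ are neighbors of $o$. No two of them have the same neighbors, by Lemma~\ref{reduced}(ii). No two of them are adjacent, unless one is the end $h$ of the extra edge. So $W-o$ contains a $K_4$-subdivision by Lemma~\ref{sp}.

Choose a maximal connected set $O$ containing $o$ such that $X=W-O$ contains a $K_4$-subdivision $T$. Call a vertex of $X$ {\it attached} if it has a neighbor in $O$. By maximality,
\begin{itemize}
\item[(1)] every attached vertex lies on every $K_4$-subdivision in $X$.
\end{itemize}
Unattached vertices have degree at least 3 in $X$. So $X$ is connected and has minimum degree at least 2, and its vertices of degree 2 are attached.

\begin{itemize}
\item[(2)] $X$ has a vertex $y$ of degree 2.
\end{itemize}
Suppose not, and let $x$ be attached. The vertices of degree 2 in $X-x$ are adjacent to $x$, and hence pairwise nonadjacent. By (1) and Lemma~\ref{sp}, $X$ has two vertices $w,w'$ of degree 3 with the same neighbors in $X$. Neither is absorbable, so both are attached. Repeating this with $w$ in place of $x$ gives two attached neighbors $z,z'$ of $w$ that have degree 3 and the same neighbors in $X$. The third neighbors of $w$ and of $z$ are distinct, as $X$ is triangle-free. With the cycle $wzw'z'w$ they form a $K_4$-subdivision with branch set $\{w,w',z,z'\}$. Some vertex of $O$ has a 3-fan through $O$ to $\{w,w',z\}$, and it is joined to $z'$ through $M$. This gives a $K_5$-subdivision, a contradiction. $\Box$

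\begin{itemize}
\item[(3)] $X$ is a subdivision of a 3-connected simple graph $X^*$.
\end{itemize}
If $X$ has a cut vertex, then an end block not containing $T$ contains a $K_4$-subdivision by Dirac's theorem. This subdivision avoids $y$, contrary to (1). So $X$ is 2-connected.

Let $\{s,t\}$ be a 2-cut of $X$, and let $K$ be a component of $X-\{s,t\}$ containing no branch vertex of $T$. Then $K$ and its edges to $s,t$ form a chain of blocks from $s$ to $t$. By (1), each attached vertex of $K$ is a cut vertex of this chain. If some block is not an edge, then all its vertices except its two ends have degree at least 3 in it, so it contains a $K_4$-subdivision by Lemma~\ref{sp}. This subdivision avoids $y$, since the ends have degree at least 3 in $X$. Hence the chain is a path, and its internal vertices are attached. There is no second such component, and no edge $st$, since otherwise $T$ could be rerouted to avoid $K$. This proves (3). $\Box$

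\medskip
Call an edge of $X^*$ {\it long} if it is subdivided in $X$. There is a long edge by (2), and each long edge lies on every $K_4$-subdivision in $X^*$. So $X^*$ is planar, since a subdivision of $K_5$ or $K_{3,3}$ contains a $K_4$-subdivision avoiding any given edge. Also, $X^*$ has a triangle; otherwise, deleting a long edge would contradict Lemma~\ref{sp}. This triangle has a long edge $uv$. Let $w$ be its third vertex.

The boundaries of the faces at any vertex of $X^*$ together contain a $K_4$-subdivision. Hence every vertex lies on one of the two faces incident with $uv$. As facial cycles are induced, one of these faces is bounded by $uvwu$, and the other by an induced cycle containing all vertices except $w$. Thus $X^*$ is a wheel with center $w$. If it has at least four spokes, then no spoke is long, and so every rim edge is long.
\end{proof}

If $W$ contains the extra edge, add to $O$ the internal vertices of the path representing it. Thus $X$, $O$, and $M$ are disjoint in $H$, and $O$ is connected. Call the vertices of degree 2 in $X$ {\it free}. They have neighbors in $O$, and any three of them are the ends of a 3-fan through $O$ from a vertex of $O\cap Y$. Since $|X|\ge 6$ and $M$ contains a terminal, $|X\cap A|\ge 4$. So Lemma~\ref{fan} applies to all sets containing $X$.

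Let $T$ be any $K_4$-subdivision in $X$, and let $B=\{a,b,c,d\}$ be its branch set. Write $T_{ab}$ for the path of $T$ that corresponds to the edge $ab$ of $K_4$, and similarly for other pairs. Each of these six paths is an edge or contains a free vertex. Since $X$ is triangle-free, each of the four subdivided triangles of $T$ contains a free vertex.

\begin{lem}\label{triples}
Let $t,t'\in X\setminus B$ be distinct.
\begin{itemize}
\item[(i)] For some $x\in\{c,d\}$, there is a $K_4$-subdivision in $H[X\cup O]$ with branch set $\{a,b,t,x\}$, unless $t$ is free and
\begin{itemize}
\item[(E1)] $t\in T_{ab}$ and $T_{cd}$ is an edge, or
\item[(E2)] $t\in T_{cd}$ and $acbda$ is a 4-cycle of $T$.
\end{itemize}
\item[(ii)] In case (E1), there is such a subdivision for some $x\in O\cap Y$.
\item[(iii)] For some $x\in\{b,c,d\}\cup(O\cap Y)$, there is a $K_4$-subdivision in $H[X\cup O]$ with branch set $\{a,t,t',x\}$.
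\end{itemize}
\end{lem}

\begin{proof}
Adding to $T$ a path through $O$ between free vertices on two different paths of $T$ gives a subdivided $K_{3,3}$ if those paths are disjoint, and a subdivided prism otherwise.

(i) If $t$ is not free, then $X$ is a wheel and $t$ is an end of a spoke. Choose $x$ so that $\{a,b,x\}$ contains the center. So let $t$ be free. We join $t$ through $O$ to another free vertex $u$.

If $t\in T_{ab}$, take $u\in T_{cd}$. We obtain $K_{3,3}$ with sides $\{t,c,d\}$ and $\{u,a,b\}$. If $t\in T_{cd}$, take $u$ on the subdivided cycle $acbda$, say on $T_{ac}$. We obtain a prism with triangles $\{c,t,u\}$ and $\{a,b,d\}$. Otherwise we may assume $t\in T_{ac}$, and we take $u$ on the subdivided triangle $bcd$. If $u\in T_{bd}$, we obtain $K_{3,3}$ with sides $\{t,b,d\}$ and $\{u,a,c\}$. If not, we obtain a prism with triangles $\{c,t,u\}$ and $\{a,b,d\}$. In all cases (i) follows.

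(ii) There are free vertices $\alpha\in T_{ac}\cup T_{ad}$ and $\beta\in T_{bc}\cup T_{bd}$. The two paths of $T$ containing $\alpha$ and $\beta$ can be avoided by a cycle of $T$ containing $T_{ab}$. Take a 3-fan through $O$ from some $x\in O\cap Y$ to $\{t,\alpha,\beta\}$, and extend it along $T$ from $\alpha$ to $a$ and from $\beta$ to $b$. With the cycle, this gives the required subdivision.

(iii) Suppose $t$ is not free. Then $X$ is a wheel, and it has a $K_4$-subdivision whose branch set consists of $a$, $t$, and two vertices of $\{b,c,d\}$. Apply (i) and (ii) to this subdivision, the pair $a,t$, and the vertex $t'$, noting that (E2) cannot occur in a wheel. So we may assume that $t$ and $t'$ are free. If they lie on different paths of $T$, join them through $O$. The resulting prism or $K_{3,3}$ gives (iii) with $x\in\{b,c,d\}$.

If they lie on the same path, we may assume that this is $T_{ab}$ or $T_{bc}$. Choose a free vertex $u$ on the subdivided triangle $acd$ or $abd$, respectively. If $u$ lies on $T_{ad}$, $T_{bd}$, or $T_{cd}$, let $C$ be the subdivided triangle $abc$. Otherwise, let $C$ be the subdivided cycle $abda$ or $adbca$, respectively. Then $C$ contains $a,t,t'$, and $T$ has a path from $u$ to $a$ meeting $C$ only in $a$. A 3-fan through $O$ to $\{t,t',u\}$ completes the subdivision.
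\end{proof}

\begin{lem}\label{outside}
\begin{itemize}
\item[(i)] If a vertex of $X$ has a weak neighbor, then every weak vertex is joined to $O$ by a path avoiding $X$ and the strong vertices of $M$.
\item[(ii)] Every component of $H-(X\cup O)$ with a neighbor in $B$ has a neighbor in $O$.
\item[(iii)] If $T$ has a 4-cycle with vertex set $B$, then $F^*$ has a path from $B$ to $O$ with no internal vertex in $X$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (C4) and the choice of $r$, Lemma~\ref{terminals}(iii) applies to $r$. Moreover, $X$ has no weak vertex, and either $r=o$ or $r$ is joined to $o$ through $U_0$.

(ii) Suppose $K$ is a counterexample, and let $v\in K$ be adjacent to $a$, say. Then $K$ is disjoint from $M$, and $v$ is strong by (i). By Lemmas~\ref{perfect} and~\ref{fan}, there is a 4-fan through $K$ from $v$ to $X$ with $a$ as an end. Of its other three ends, two lie in $B$ or two lie outside $B$. So, using $T$ or Lemma~\ref{triples}(iii), we can name the four ends $z_1,\dots,z_4$ so that $H[X\cup O]$ has a $K_4$-subdivision $T'$ with branch set $\{z_1,z_2,z_3,x\}$ for some $x\in Y$.

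If $z_4=x$, we have a $K_5$-subdivision. If $z_4\notin T'$, we obtain one by joining $z_4$ to $x$ through $M$. Otherwise, we may assume that $z_4$ is an internal vertex of the path of $T'$ from $z_1$ to $z_2$ or from $z_1$ to $x$. Replace the path of $T'$ from $x$ to $z_3$ with a path through $M$ from $z_4$ to $z_3$. The result is a $K_4$-subdivision with branch set $\{z_1,\dots,z_4\}$, again a contradiction.

(iii) Here $X=T$. By Lemma~\ref{reduced}(iii), a vertex of $B$ has a neighbor $z$ in $F^*-X$. We may assume that $z\notin O$, so $z$ lies in a component $K$ of $F^*-W$. If $K=U_0$, then $K$ is adjacent to $o$. Otherwise $K\subseteq F\setminus Y$, so $K$ is a component of $H-(X\cup O)$ by (C2), and (ii) applies.
\end{proof}

If $T$ has a 4-cycle with vertex set $B$, we add to $O$ the internal vertices of the path in Lemma~\ref{outside}(iii), viewed as a path in $H$. Then $O$ is still connected and disjoint from $X\cup M$, and Lemmas~\ref{triples} and~\ref{outside} remain valid. Thus,
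\begin{equation}\label{four}\tag{$**$}
\text{if $T$ has a 4-cycle with vertex set $B$, then $O$ has a neighbor in $B$.}
\end{equation}

\section{Branch vertices}

Fix $T$ and $B$, and let $R$ be the component of $H-(X\cup O)$ containing $M$. Since $H$ has no $K_5$-subdivision, no vertex outside $X$ has a 4-fan to $B$ that is otherwise disjoint from $X$. We call such a fan {\it forbidden}.

A {\it yoke} is a triple $(P_1,P_2,Q)$ of paths with the following properties. The paths $P_1$ and $P_2$ are disjoint paths through $R$ joining complementary pairs of vertices of $B$. The path $Q$ lies in $R$, joins an internal vertex $q_1$ of $P_1$ to an internal vertex $q_2$ of $P_2$, and is otherwise disjoint from $P_1\cup P_2$.

\begin{lem}\label{leak}
Let $(P_1,P_2,Q)$ be a yoke in which $P_1$ joins $a$ to $b$ and $q_1$ is strong. Let $O'\supseteq O$ be a connected set disjoint from $X$ and from the yoke. Then $P_1$ and $Q$ can be rerouted, keeping their ends and the vertex $q_1$, so that the new yoke is disjoint from $O'$ and the following holds. Some path $L$, internally disjoint from $X$, $O'$, and the yoke, joins an internal vertex $w$ of $P_1$ to $O'$. Moreover, $w=q_1$ unless $T_{cd}$ is an edge and $T_{ab}$ is not.
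\end{lem}

\begin{proof}
By Lemmas~\ref{perfect} and~\ref{fan}, there is a 4-fan from $q_1$ to $X\cup O'\cup P_2$ with ends $a,b,q_2$ and some vertex $t$. Use its first three paths as the new $P_1$ and $Q$, and let $P$ be the fourth. If $t\in O'$, take $L=P$. If $t\in P_2$, then the fan extends along $P_2$ to a forbidden fan. So assume $t\in X\setminus B$. Then $q_1$ has fans to both $\{a,b,t,c\}$ and $\{a,b,t,d\}$ that are otherwise disjoint from $X\cup O$. By Lemma~\ref{triples}(i), one of (E1) and (E2) holds.

\medskip
{\it Case} 1. (E1) holds.

Let $x\in O\cap Y$ be as in Lemma~\ref{triples}(ii). Starting with the link of $x$, follow a path through $R$ until it first meets $P_1\cup P_2\cup Q\cup P$, at a vertex $w\in R$. If $w\in Q\cup P_2$, then $q_1$ has a fan through $R$ to $\{a,b,t,x\}$, which gives a $K_5$-subdivision. So $w$ lies on $P_1$ or $P$. The part of this path after its last vertex in $O'$ is the desired path $L$, once it is extended along $P$ to $q_1$ if $w\in P$.

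\medskip
{\it Case} 2. (E2) holds.

We show that this is impossible. By \eqref{four} and symmetry, $O$ is adjacent to $a$ or $c$. In the first case, there is a $K_4$-subdivision with branch set $\{a,b,t,d\}$. It consists of $T_{ab}$, the edges $da$ and $db$, the path $T_{cd}[t,d]$, the path $T_{cd}[t,c]$ followed by $cb$, and a path through $O$ from $t$ to $a$. This gives a $K_5$-subdivision. So $O$ is adjacent to $c$.

Choose a free vertex $u$ on $T_{ab}$. Starting with the link of $u$, follow a path through $R$ until it first meets $P_1\cup P_2\cup Q\cup P$, at a vertex $w\in R$. Suppose $w\in (Q-q_1)\cup P_2$. Replace $T_{ab}$ with $P_1$ in $T$. Then $u$ reaches $a$ and $b$ along $T_{ab}$, reaches $c$ through $O$, and reaches $d$ by way of $w$. This is a $K_5$-subdivision.

So $w\in P$, or, by symmetry, $w\in P_1[q_1,a]-q_1$. Accordingly, $q_1$ has a fan through $R$ to $\{a,b,u,c\}$ or to $\{t,b,u,c\}$. But $T$ and a path through $O$ from $t$ to $u$ form a subdivided $K_{3,3}$ with sides $\{a,b,t\}$ and $\{c,d,u\}$. Again we obtain a $K_5$-subdivision.
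\end{proof}

Consider the smallest subtree containing $B$ in the tree formed by $M$ and the links. It is not a forbidden fan, so it is a yoke $(P_1,P_2,Q)$. By (C3), $q_1$ and $q_2$ are strong. Choose the notation so that $P_1$ joins $a$ to $b$, and so that
\[
\text{if $T_{ab}$ is an edge then so is $T_{cd}$.}
\]
Apply Lemma~\ref{leak} at $q_1$ with the set $O$, obtaining a path $L_1$ from a vertex $w$ of $P_1$ to $O$. Then apply it at $q_2$ with the set $O\cup(L_1-w)$, obtaining a path $L_2$. The second application leaves $P_1$ unchanged, and $L_2$ starts at $q_2$ by our choice of notation. If $w\neq q_1$, then $q_2$ has paths to two distinct vertices of $P_1$, one along $Q$ and one through $O\cup L_1\cup L_2$, and we obtain a forbidden fan. So $w=q_1$.

Fix the resulting yoke, and let $O'$ consist of $O$ and the internal vertices of $L_1$ and $L_2$. Then $O'$ is connected, disjoint from the yoke, and adjacent to $q_1$ and $q_2$.

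\begin{lem}\label{degree}
The only neighbor of $a$ or $b$ in $H-X$ is $q_1$, and the only neighbor of $c$ or $d$ in $H-X$ is $q_2$. Moreover, $X=T$, $B\subseteq A$, and neither $T_{ab}$ nor $T_{cd}$ is an edge.
\end{lem}

\begin{proof}
We begin with two observations.
\begin{itemize}
\item[(1)] A component of $H-(X\cup\{q_1,q_2\})$ with a neighbor in $B$ is disjoint from $O'\cup Q$.
\end{itemize}
Otherwise, some path from $O'\cup(Q-\{q_1,q_2\})$ to $(P_1\cup P_2)-\{q_1,q_2\}$ is internally disjoint from $X$, $O'$, and the yoke. Say it ends on $P_1$. There are two internally disjoint routes from $q_2$ to $q_1$, one along $Q$ and one through $O'$. Diverting one of them along this path yields a forbidden fan from $q_2$. $\Box$

\begin{itemize}
\item[(2)] No path from $q_1$ to $c$ is internally disjoint from $X\cup P_1\cup Q$.
\end{itemize}
For, such a path first meets $P_2$ at a vertex other than $q_2$, and so yields a forbidden fan from $q_1$. $\Box$

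\medskip
Suppose that $c$ has a neighbor $v\neq q_2$ outside $X$. By (2), $v\neq q_1$. Let $K$ be the component of $H-(X\cup\{q_1,q_2\})$ containing $v$. By (1) and Lemma~\ref{outside}, $v$ is strong and $K$ is adjacent to $q_1$ or $q_2$. Let $\Theta$ be the tree $P_1\cup Q\cup P_2[q_2,d]$. Its leaves are $a,b,d$, and its vertex of degree 3 is $q_1$.

\begin{itemize}
\item[(3)] There is a yoke $(P_1',P_2',Q')$ such that $Q'$ meets $P_1'$ at $v$, the path $P_1'$ joins $c$ to a leaf $x$ of $\Theta$, and $P_2'$ is the path in $\Theta$ between the other two leaves.
\end{itemize}
If $v\in\Theta$, let $x$ be the leaf with $v\in\Theta[q_1,x]$. Let $P_1'$ consist of $cv$ and $\Theta[v,x]$, and let $Q'=\Theta[v,q_1]$.

So assume $v\notin\Theta$. There is a 2-fan from $v$ to $X\cup\Theta$ whose ends are $c$ and a nonleaf $z_0$ of $\Theta$. By Lemmas~\ref{perfect} and~\ref{fan}, there is a 4-fan through $K$ from $v$ to $X\cup\Theta$ with ends $c,z_0,z,z'$.

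Suppose $z,z'\notin\Theta$. Then $z,z'\in X\setminus B$. By Lemma~\ref{triples}(iii), $H[X\cup O]$ has a $K_4$-subdivision with branch set $\{c,z,z',y\}$ for some $y\in\{a,b,d\}\cup(O\cap Y)$. If $y\in\{a,b,d\}$, extend the fan from $z_0$ to $y$ along $\Theta$. If $y\in O$, then some path through $R$ joins $y$ to $\{q_1,q_2\}$, starting with the link of $y$. Stopped at its first vertex in $\{q_1,q_2\}$, it avoids $K$ by (1). So the fan can again be extended to $y$, using this path and $\Theta$. In both cases we obtain a $K_5$-subdivision.

Hence we may assume $z\in\Theta$. Write $\{z_0,z\}=\{z_1,z_2\}$, where $z_1=z$ if $z$ is a leaf, and otherwise $z_1$ is at least as far from $q_1$ in $\Theta$ as $z_2$ is. Let $x$ be the leaf with $z_1\in\Theta[q_1,x]$. Let $P_1'$ consist of the fan paths to $c$ and $z_1$, together with $\Theta[z_1,x]$. Let $Q'$ be the fan path to $z_2$, continued in $\Theta$ until it meets $P_2'$. $\Box$

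\medskip
Apply Lemma~\ref{leak} to this yoke at $v$, with the set $O$. This reroutes $P_1'$ and $Q'$, and gives a path $L$ to $O$. If $x\in\{a,b\}$, then $P_2'$ contains $q_1$ and $q_2$. So the internal vertices of $P_1'$ lie in $K$, and $L$ shows that $K$ meets $O$, contrary to (1).

Thus $x=d$ and $P_2'=P_1$. By our choice of notation, $L$ starts at $v$. Since $L$ avoids $q_1$, it contains $q_2$ by (1). Hence $P_1'$ and $Q'$ are paths through $K$, and $v\in K$. By (2), $Q'$ ends at a vertex of $P_1$ other than $q_1$. Now $P_1'$, $Q'$, $L[v,q_2]\cup Q$, and $P_1$ contain a forbidden fan from $v$, a contradiction.

So $q_2$ is the only neighbor of $c$ outside $X$, and the same holds for $d$. In particular, $c,d\notin S$: if $\Omega\ne\emptyset$ then every terminal has a neighbor in $\Omega$, and if $\Omega=\emptyset$ then (C4) applies. Thus $cq_2$ and $dq_2$ are edges of $G$, and so $T_{cd}$ is not an edge. By our choice of notation, neither is $T_{ab}$. Therefore the argument above also applies with the pairs $\{a,b\}$ and $\{c,d\}$ interchanged. Finally, if $X$ were a wheel with at least four spokes, then one of $T_{ab},T_{cd}$ would be a spoke. So $X=T$.
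\end{proof}

\section{Two 4-cycles}

We now complete the proof of Theorem~\ref{main}. By Lemma~\ref{degree}, each vertex of $B$ has degree 4 in $G$, and each vertex of $X\setminus B$ is free. Neither (E1) nor (E2) can occur for the pair $\{a,b\}$ or the pair $\{c,d\}$, by Lemma~\ref{degree} and \eqref{four}. Therefore Lemma~\ref{triples}(i) gives the following.

\begin{itemize}
\item[(1)] For $\{i,j\}=\{1,2\}$ and $w\in X\setminus B$, there is no 2-fan through $R$ from $q_i$ to $\{q_j,w\}$.
\end{itemize}

Next we find a second connected set that behaves like $O'$.

\begin{itemize}
\item[(2)] There is a connected set $M'\subseteq R\setminus(O'\cup\{q_1,q_2\})$ adjacent to $q_1$, $q_2$, and every vertex of $X\setminus B$. Moreover, $q_1q_2\notin E(H)$.
\end{itemize}
For each $w\in X\setminus B$, start with the link of $w$ and follow a path through $R$ until it first meets $Q\cup L_1\cup L_2$. By (1), it ends at an internal vertex of $Q$. Let $M'$ consist of the internal vertices of $Q$ and of these paths. An edge $q_1q_2$, together with a path through $M'$, would now contradict (1). $\Box$

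\begin{itemize}
\item[(3)] Each of $T_{ab}$ and $T_{cd}$ has exactly one internal vertex.
\end{itemize}
Suppose, say, that the neighbors $t,t'$ of $a,b$ on $T_{ab}$ are distinct. In $T$, replace $T_{ab}$ with $aq_1b$ and $T_{cd}$ with $cq_2d$. An internal vertex of $T_{cd}$ reaches $c$ and $d$ along $T_{cd}$, reaches $a$ by way of $O'$ and $t$, and reaches $b$ by way of $M'$ and $t'$. This is a $K_5$-subdivision, a contradiction. $\Box$

\medskip
Write $T_{ab}=atb$ and $T_{cd}=cud$. Then $atbq_1a$ and $cudq_2c$ are disjoint 4-cycles in $G$. Each of the disjoint connected sets $O'$ and $M'$ is adjacent to all of $t,u,q_1,q_2$.

\begin{itemize}
\item[(4)] No vertex $v\in\{t,u,q_1,q_2\}$ has a 5-fan in $H$ whose ends are all strong.
\end{itemize}
By symmetry, let $\{v,v'\}=\{t,q_1\}$. Let $C$ be the cycle $T_{ac}\cup T_{cb}\cup T_{bd}\cup T_{da}$, and let $J=H-V(C)$. For $w\in V(C)\setminus\{a,b\}$, let $J_w=H[V(J)\cup\{w\}]$. No cycle in $J_w$ contains $v$, $v'$, and $w$. For, together with $C$ and the cycle $atbq_1a$, it would form a $K_5$-subdivision with branch vertices $a,b,v,v',w$.

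Join $v'$ to $w$ by one path through $O'$ and one through $M'$; if $w\in\{c,d\}$, these paths reach $w$ by way of $u$ and $q_2$, respectively. They form a cycle $C_w$ in $J_w-v$. A 3-fan in $J_w$ from $v$ to $C_w$ would yield a cycle containing $v,v',w$. So some set $S_w$ of at most two vertices separates $v$ from $C_w$ in $J_w$. Since $v$ can reach $C_w$ within $O'$ and within $M'$, the set $S_w$ consists of one vertex from each. Let $D_w$ be the component of $J_w-S_w$ containing $v$. Then $D_w\subseteq V(J)$, $|N_J(D_w)|\le 2$, and neither $v'$ nor $w$ lies in $D_w$ or has a neighbor in $D_w$.

Every set $D\subseteq V(J)$ with $v\in D$ and $v'\notin D\cup N_J(D)$ satisfies $|N_J(D)|\ge 2$, because of $O'$ and $M'$. So the submodularity of $|N_J(\cdot)|$ shows that $D:=\bigcap_w D_w$ satisfies $|N_J(D)|\le 2$. The only neighbors of $D$ on $C$ are $a$ and $b$, and their only neighbor in $D$ is $v$. Hence $|N_H(D\setminus\{v\})|\le 3$. Since $B\subseteq A$, Lemma~\ref{fan} shows that $D\setminus\{v\}$ contains no strong vertex. Every path from $v$ to another strong vertex therefore meets $N_H(D)$, which has at most four vertices. $\Box$

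\medskip
By \eqref{gallai}, there are vertices $v_1\in\{t,q_1\}$ and $v_2\in\{u,q_2\}$ of degree at least 5 in $G$.

Suppose $v_i\in A$. Its only possible weak neighbor is $s^*$, and the other neighbor of $s^*$ in $A$ is not adjacent to $v_i$, as $G$ is triangle-free. So $v_i$ has a 5-fan contradicting (4). Hence $v_1,v_2\in S$. If $\Omega=\emptyset$, then $t,u\notin S$ by (C4), so $q_1$ and $q_2$ are the ends of $e$, contrary to (2). Thus $\Omega\neq\emptyset$, and by Lemma~\ref{terminals}(ii) we may assume that $v_1$ is loose or forked.

If $v_1$ is loose, then it has four neighbors in $A$ and a path through $\Omega$ to a strong terminal, contrary to (4). So $v_1$ is forked. Suppose it has a neighbor $y\in A\setminus\{a,b\}$. Take the edges from $v_1$ to $a,b,y$ and the 2-fan from $v_1$ to the other terminals. If one of these terminals is $s^*$, extend its path to a neighbor of $s^*$ in $A$ other than $y$. This neighbor is not $a$ or $b$, by Lemma~\ref{degree}. Again we contradict (4).

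Hence $a$ and $b$ are the only neighbors of $v_1$ in $A$. So both $O'$ and $M'$ meet $S\cup\Omega$. Neither is contained in $\Omega$, because each is adjacent to the four vertices $t,u,q_1,q_2$, which lie outside $\Omega$, while $|S|=3$. Being connected, each of $O'$ and $M'$ contains a terminal. Together with $v_1$ and $v_2$, this gives four distinct terminals. This contradiction proves Theorem~\ref{main}. \hfill$\Box$

\section{Conclusion}

Theorem~\ref{main} shows that every counterexample to Haj\'{o}s' conjecture for $K_5$, and in particular every Haj\'{o}s graph, contains a triangle. It does not settle the conjecture for graphs with triangles, and that case remains open.

The first place where our argument needs the absence of triangles is the absorption step in Section 3, where the neighbors of a vertex outside $Y$ all receive the same color. Some additional idea is unavoidable there, since the full conjecture implies the Four Color Theorem. One would like to show that, when absorption is blocked by triangles, the graph contains either a $K_5$-subdivision or a planar piece to which the methods of \cite{XXYY19,XXYY20} apply.

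\end{document}
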